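\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Def}[Le]{Definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Le]{Corollary}
\newtheorem{Rem}[Le]{Remark}
\newtheorem{Conj}[Le]{Conjecture}
\newtheorem{Que}[Le]{Question}
\newtheorem{Ex}[Le]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HZ}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\title{On $\Phi$-inequalities for the Fourier transform and a Wiener--L\'evy theorem for uniform convergence}
\author{Claude}
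\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a counterpart of Maz'ya's $\Phi$-inequalities in which the nonlinearity acts on the Fourier transform of a summable function. The same estimate gives a Wiener--L\'evy theorem for uniform convergence: the rectangular Fourier sums of $\Phi\circ g$ converge uniformly for all $\Phi$ of smoothness $s$ and all $g$ in the Wiener algebra on $\T^d$ if and only if $s>d$. For spherical sums in dimensions $d\geq 2$, even infinite smoothness is not enough. The proofs bound a product of unitary operators by the probability that a small random sumset hits a given set.
\end{abstract}

\section{Introduction}
Maz'ya's $\Phi$-inequalities are the estimates
\begin{equation}\label{Mazya}
\Big|\int\limits_{\R^d}\Phi(K*f(x))\,dx\Big|\lesssim\|f\|_{L_1}^p,\qquad f\in C_0^\infty(\R^d),\quad \int f=0,
\end{equation}
where the kernel $K$ is homogeneous of order $-d/p$ and $\Phi$ is positively $p$-homogeneous, $p>1$. We write $X\lesssim Y$ if $X\leq CY$ with a constant that does not depend on the functions being estimated. The problem was posed in~\cite{Mazya2010}, in connection with the Bourgain--Brezis inequalities~\cite{BB}. Stolyarov solved its martingale model with the help of a Bellman function in~\cite{StMart} and then settled the Euclidean problem in~\cite{StFrac}; see~\cite{LZ1,LZ2} for recent developments. For regular $K$ and $\Phi$, the answer is that~\eqref{Mazya} holds as soon as delta measures do not disprove it.

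Endpoint $L_1$ estimates also have a Fourier side. For example, the Gagliardo--Nirenberg inequality is accompanied by Bourgain's inequality~\cite{Bourgain}
\[
\int_{\R^d}|\hat u(\xi)||\xi|^{1-d}\,d\xi\lesssim\|\nabla u\|_{L_1},\qquad d\geq2.
\]
The corresponding companion of~\eqref{Mazya} is
\begin{equation}\label{FourierPhi}
\Big|\int\limits_{\R^d}\Phi\Big(\hat f(\xi),\frac{\xi}{|\xi|}\Big)\frac{d\xi}{|\xi|^d}\Big|\lesssim\|f\|_{L_1}^p.
\end{equation}
For quadratic nonlinearities, which were studied in~\cite{MS}, Plancherel's theorem turns~\eqref{Mazya} into an inequality of the form~\eqref{FourierPhi}. In general the two problems are quite different. The proofs of~\eqref{Mazya} use that distant parts of $f$ interact weakly, whereas in~\eqref{FourierPhi} all parts of $f$ interact at every scale. We will show that delta measures are nevertheless the only obstruction, provided $\Phi$ has a H\"older continuous gradient.

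The difficulty is a classical one. Let $A$ be the Wiener algebra of absolutely convergent Fourier series. By the Wiener--L\'evy theorem, $\Phi\circ g\in A$ if $g\in A$ and $\Phi$ is analytic. No other functions have this property~\cite{HKKR}, even if one only asks the coefficients of $\Phi\circ g$ to lie in $\ell_q$ for some $q<2$ (see~\cite{Rudin}). The reason is that the supremum of $\|e^{ig}\|_A$ over real $g$ with $\|g\|_A\leq T$ equals $e^T$ (see~\cite{Kahane}). We will prove that partial sums and singular integrals do not see this exponential growth. On the circle,
\begin{equation}\label{Growth}
T\lesssim\sup\Big\{\|S_N[e^{ig}]\|_{L_\infty}\;\Big|\; N\geq 0,\ g\text{ is real},\ \|g\|_A\leq T\Big\}\lesssim T\log^2T,\qquad T\geq2,
\end{equation}
where $S_N$ is the $N$th Fourier sum. More generally, if absolute convergence in the conclusion of the Wiener--L\'evy theorem is replaced with uniform convergence, then analyticity may be replaced with $1+\eps$ derivatives. We find the exact smoothness threshold in every dimension.

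We are not aware of an earlier polynomial bound in~\eqref{Growth}. The closest results we know are the Hardy inequality of McGehee, Pigno, and Smith~\cite{MPS}, its two-sided version for quadratic means due to Klemes~\cite{Klemes}, and Lebedev's estimates~\cite{Lebedev1} of the Fourier sums of $e^{ing}$ for piecewise linear $g$. Note that uniformly convergent Fourier series do not form an algebra; by a theorem of Olevskii, they generate all continuous functions (see~\cite{Lebedev2}).

The results are stated in Section~\ref{s2} and reduced to an estimate for products of unitary matrix functions in Section~\ref{s3}. That estimate is proved in Sections~\ref{s4} and~\ref{s5}. The proof borrows three ideas from other subjects. The first is to represent a unitary evolution by a Markov chain, as in the hidden variable theories of Bell~\cite{Bell} and Aaronson~\cite{Aaronson}. The second is the Park--Pham proof~\cite{PP} of the Kahn--Kalai conjecture, which grew out of~\cite{ALWZ,FKNP}. The third is Goemans' lemma on subset sums (see~\cite{Radzik}). The new observation that joins them is that the jumps of a suitable chain are spread in the sense of~\cite{FKNP}. All three tools are proved below in the form we need. Section~\ref{s6} contains counterexamples, and Section~\ref{s7} describes what we leave open.

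\section{Definitions and setting}\label{s2}
Let $\T^d=\R^d/(2\pi\Z)^d$. For a function $g(\xi)=\sum_{y\in\Z^d}\hat g(y)e^{i\scal{y}{\xi}}$, put
\[
\|g\|_A=\sum_{y\in\Z^d}|\hat g(y)|.
\]
The function may take vector or matrix values; then $|\cdot|$ is the Euclidean or the operator norm. For a finite set, $|\cdot|$ is its cardinality. On $\R^d$, we use the Fourier transform $\hat\mu(\xi)=\int e^{-i\scal{x}{\xi}}d\mu(x)$. The symbol $\sigma$ denotes the surface measure on $S^{d-1}$.

Let $p>1$. Consider a function $\Phi\colon\CC^\ell\times S^{d-1}\to\CC$ such that $\Phi(tv,\zeta)=t^p\Phi(v,\zeta)$ for $t>0$. Smoothness is always understood in the real sense.
\begin{Def}
We call $\Phi$ canceling if
\begin{equation}\label{Canc}
\int_{S^{d-1}}\Phi(v,\zeta)\,d\sigma(\zeta)=0\qquad\text{for every }v\in\CC^\ell.
\end{equation}
\end{Def}

\begin{Th}\label{ThPhi}
Assume the first derivatives of $\Phi$ are locally H\"older continuous. The inequality~\eqref{FourierPhi} holds for all $\CC^\ell$-valued Schwartz functions with zero integral if and only if $\Phi$ is canceling. In this case, every $\CC^\ell$-valued measure $\mu$ of finite total variation $\|\mu\|$ satisfies
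\begin{equation}\label{AbsSum}
\sum_{n\in\Z}\;\Big|\int\limits_{2^n\leq|\xi|<2^{n+1}}\Phi\Big(\hat\mu(\xi),\frac{\xi}{|\xi|}\Big)\frac{d\xi}{|\xi|^d}\Big|\lesssim\|\mu\|^p.
\end{equation}
\end{Th}

\begin{Ex}
The model nonlinearity in~\textup{\cite{StMart}} is $t|t|$. Its analog here is $\Phi(v,\zeta)=v|v|\zeta$ with $d=\ell=1$, and Theorem~\ref{ThPhi} gives
\[
\Big|\int_\R\hat f(\xi)|\hat f(\xi)|\,\frac{d\xi}{\xi}\Big|\lesssim\|f\|_{L_1}^2.
\]
\end{Ex}

We pass to Fourier series. For a box $R=\prod_{i=1}^d[a_i,b_i]$ with integer vertices, let
\[
S_R[G](\xi)=\sum_{y\in R\cap\Z^d}\hat G(y)e^{i\scal{y}{\xi}}.
\]
\begin{Def}
The class $U(\T^d)$ consists of the continuous functions $G$ such that $S_R[G]\to G$ uniformly as all $a_i\to-\infty$ and all $b_i\to+\infty$. A function $\Phi\colon\R^m\to\CC$ operates from $A(\T^d)$ to $U(\T^d)$ if $\Phi\circ g\in U(\T^d)$ whenever $g\colon\T^d\to\R^m$ and $\|g\|_A<\infty$.
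\end{Def}
Let $\HZ^s=B^s_{\infty,\infty}$ be the H\"older--Zygmund space of order $s>0$. It is the usual H\"older space when $s$ is not an integer.

\begin{Th}\label{ThWL}
Let $d,m\geq1$. All functions in $\HZ^s_{\mathrm{loc}}(\R^m)$ operate from $A(\T^d)$ to $U(\T^d)$ if and only if $s>d$. For such $s$,
\begin{equation}\label{WLBound}
\sup_R\|S_R[\Phi\circ g]\|_{L_\infty}\lesssim\|\Phi\|_{\HZ^s(\R^m)},\qquad\|g\|_A\leq1.
\end{equation}
\end{Th}
The threshold does not depend on the number $m$ of arguments of $\Phi$.

\begin{Ex}
Let $g$ be a complex-valued function on the circle with $\|g\|_A\leq1$. Then the Fourier series of $|g|^p$ converges uniformly for every $p>1$. If $|g|\geq\delta$, then the Fourier sums of $1/g$ are bounded by $C_\eps\delta^{-2-\eps}$; to see this, cut off the function $1/z$ near the origin at the scale $\delta$. In contrast, for small $\delta$ the norm $\|1/g\|_A$ admits no bound in terms of $\delta$, see~\textup{\cite{Nikolski}}.
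\end{Ex}

The shape of the partial sums is essential.
\begin{Th}\label{ThSph}
Let $d\geq2$. There exist $\Phi\in C^\infty(\R)$ and a real $g\in A(\T^d)$ such that the spherical Fourier sums of $\Phi\circ g$ are unbounded at the origin.
\end{Th}

\section{Products of unitary functions}\label{s3}
For a finite set $E\subset\Z^d$ and $G\in C(\T^d)$, define the seminorm
\[
\|G\|_E=\inf\Big\{\|F\|_{L_\infty}\;\Big|\;F\in C(\T^d),\ \hat F=\hat G\text{ on }E\Big\}.
\]
If $\kappa$ is a measure on $\T^d$ whose Fourier coefficients vanish outside $E$, then
\begin{equation}\label{Mult}
\|\kappa*G\|_{L_\infty}\leq\|\kappa\|\,\|G\|_E.
\end{equation}

We need two dyadic decompositions of $\Z^d$, the isotropic one and the product one. To treat them together, let $k\in\{1,d\}$ and write $y=(y^1,\ldots,y^k)$ with $y^i\in\Z^{d/k}$. For $j\in\{-1,0,1,\ldots\}^k$, let
\begin{equation}\label{Blocks}
E_j=\Big\{y\in\Z^d\;\Big|\;y^i=0\text{ if }j_i=-1;\quad 2^{j_i-1}<|y^i|<2^{j_i+1}\text{ if }j_i\geq0\Big\}.
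\end{equation}
\begin{Def}
For $G\in C(\T^d)$, put
\[
\|G\|_{(k)}=\sup_{N\in\Z^d}\sum_j\|G\|_{N+E_j}.
\]
\end{Def}
For example, $\|G\|_{(1)}$ controls the Besov norms $B^0_{\infty,1}$ of all modulations of $G$. The positive results of the paper follow from the next theorem.

\begin{Th}\label{ThProd}
Let $\HH$ be a finite-dimensional Hilbert space and let $n\geq2$. Let $U_1,\ldots,U_n$ be functions on $\T^d$ whose values are unitary operators on $\HH$, and assume $\|U_i\|_A\leq3$ for all $i$. Then
\[
\big\|\scal{U_n\cdots U_1h}{h'}\big\|_{(k)}\lesssim(n\log^2n)^k\,|h||h'|,\qquad h,h'\in\HH.
\]
The constant depends on $d$ only.
\end{Th}

In the rest of this section, we take Theorem~\ref{ThProd} for granted. The first step is to write a superposition as a matrix element of a short product. The formula we use is a variant of phase estimation~\cite{Kitaev}.

\begin{Le}\label{LePoly}
Let $P$ be a trigonometric polynomial on $\R^m$ of degree at most $T\in\mathbb{N}$ in each variable. If $g\colon\T^d\to\R^m$ and $\|g\|_A\leq1$, then
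\[
\|P\circ g\|_{(k)}\lesssim\big(T\log^2(2T)\big)^k\|P\|_{L_\infty}.
\]
\end{Le}
\begin{proof}
Assume $\|P\|_{L_\infty}=1$. Let $Q_0=[-T,T]^m\cap\Z^m$, $Q=[-2T,2T]^m\cap\Z^m$, and $\HH=\ell_2(Q)$. Define operators on $\HH$ by their action on the standard basis:
\[
D(v)e_\tau=e^{i\scal{\tau}{v}}e_\tau,\quad v\in\R^m;\qquad Me_\tau=\sum_{\tau'\in Q}\hat P(\tau-\tau')e_{\tau'}.
\]
Since $Q_0-Q_0\subset Q$,
\begin{equation}\label{Repr}
\scal{D(-v)MD(v)\chi_{Q_0}}{\chi_Q}=\sum_{\tau\in Q_0}\sum_{\tau'\in Q}\hat P(\tau-\tau')e^{i\scal{\tau-\tau'}{v}}=|Q_0|P(v).
\end{equation}
The operator $M$ is a compression of a convolution operator of norm one. Thus, it is a contraction and, by the singular value decomposition, the mean of two unitary operators $M_1$ and $M_2$.

We have $D(g)=e^{iH}$, where $H$ is the diagonal matrix function with the entries $\scal{\tau}{g}$. Put $n_0=2mT$. Then $\|H\|_A\leq n_0$, and therefore $\|D(\pm g/n_0)\|_A\leq e$. Theorem~\ref{ThProd} applies to the two products
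\[
D(-g/n_0)^{n_0}\,M_i\,D(g/n_0)^{n_0},\qquad i=1,2,
\]
each of which has $2n_0+1$ factors. The lemma follows from~\eqref{Repr}, because the product of the norms of $\chi_{Q_0}$ and $\chi_Q$ is at most $2^{m/2}|Q_0|$.
\end{proof}

Let $\Phi\in\HZ^s(\R^m)$. If $\|g\|_A\leq1$, only the values of $\Phi$ on the unit ball matter, so we may multiply $\Phi$ by a cutoff function and extend it periodically. The Littlewood--Paley decomposition then gives
\begin{equation}\label{LP}
\Phi=\sum_{\nu\geq0}P_\nu\quad\text{on the unit ball},\qquad\|P_\nu\|_{L_\infty}\lesssim2^{-\nu s}\|\Phi\|_{\HZ^s},
\end{equation}
where $P_\nu$ is a trigonometric polynomial of degree at most $2^\nu$ in each variable. We apply Lemma~\ref{LePoly} to each summand.
\begin{Cor}\label{CorSmooth}
If $s>k$ and $\|g\|_A\leq1$, then
\[
\|\Phi\circ g\|_{(k)}\leq\sum_{\nu\geq0}\|P_\nu\circ g\|_{(k)}\lesssim\|\Phi\|_{\HZ^s}.
\]
\end{Cor}

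Fix a non-negative function $\theta\in C_0^\infty((\frac12,2))$ such that $\sum_{j\in\Z}\theta(2^{-j}t)=1$ for $t>0$.

\begin{proof}[Proof of Theorem~\ref{ThWL} for $s>d$]
On the integers,
\[
\chi_{[0,\infty)}(t)=\chi_{\{0\}}(t)+\sum_{j\geq0}\theta(2^{-j}t).
\]
The summands are the Fourier transforms of measures on $\T$ with uniformly bounded total variations. Taking tensor products and translations, we split the indicator of any orthant $N+\Z_+^d$ into multipliers supported in the sets $N+E_j$, with $k=d$. The indicator of a box is a signed sum of $2^d$ indicators of orthants. Thus,~\eqref{Mult} implies
\begin{equation}\label{BoxBound}
\sup_R\|S_R[G]\|_{L_\infty}\lesssim\|G\|_{(d)},\qquad G\in A(\T^d).
\end{equation}
Let $\|g\|_A\leq1$. The functions $P_\nu\circ g$ belong to $A(\T^d)$, and by Corollary~\ref{CorSmooth},
\[
\sum_{\nu\geq0}\sup_R\|S_R[P_\nu\circ g]\|_{L_\infty}\lesssim\|\Phi\|_{\HZ^s}.
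\]
This proves~\eqref{WLBound}. Since $S_R[P_\nu\circ g]\to P_\nu\circ g$ uniformly for each $\nu$, it also proves $\Phi\circ g\in U(\T^d)$. The case of arbitrary $g\in A$ and $\Phi\in\HZ^s_{\mathrm{loc}}$ follows by dilating $\Phi$ and cutting it off.
\end{proof}

Lemma~\ref{LePoly} with $P(v)=e^{iTv}$ and~\eqref{BoxBound} give the upper bound in~\eqref{Growth}. On $\T^d$, the bound is $(T\log^2T)^d$.

\begin{proof}[Proof of Theorem~\ref{ThPhi}]
We begin with necessity. Let $\chi\in C_0^\infty(\R^d)$ equal one near the origin, and let $\hat f(\xi)=v(\chi(\eps\xi)-\chi(\xi))$. The norms $\|f\|_{L_1}$ are bounded as $\eps\to0$, whereas the integral in~\eqref{FourierPhi} equals
\[
\log\frac1\eps\int_{S^{d-1}}\Phi(v,\zeta)\,d\sigma(\zeta)+O(1).
\]
So,~\eqref{FourierPhi} implies~\eqref{Canc}. Clearly,~\eqref{AbsSum} implies~\eqref{FourierPhi}, and it remains to derive~\eqref{AbsSum} from~\eqref{Canc}.

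By homogeneity, it suffices to bound the sum in~\eqref{AbsSum} by a constant when $\|\mu\|\leq\frac12$. We may also assume $\mu$ is supported on $\Z^d$. Indeed, let $\mu_L$ be the image of $\mu$ under the coordinatewise map $x\mapsto\lfloor2^Lx\rfloor$. Then $\hat\mu_L(2^{-L}\xi)\to\hat\mu(\xi)$ boundedly, the sum is invariant under dyadic dilations, and Fatou's lemma applies. Now $g=\hat\mu$ is a periodic $\R^{2\ell}$-valued function with $\|g\|_A\leq1$.

Multiply $\Phi$ by a cutoff function of $v$ that equals one on the unit ball. Let $2\gamma\in(0,1)$ be a H\"older exponent of the first derivatives of $\Phi$, and let $X=\HZ^{1+\gamma}(\R^{2\ell})$. The map $\zeta\mapsto\Phi(\cdot,\zeta)\in X$ is $\gamma$-H\"older, because a mixed second difference of $\nabla_v\Phi$ is bounded by a multiple of
\[
\min(|v-v'|,|\zeta-\zeta'|)^{2\gamma}\leq|v-v'|^\gamma|\zeta-\zeta'|^\gamma.
\]
Consider the $X$-valued function
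\[
\Psi(\xi)=\Phi\Big(\cdot,\frac{\xi}{|\xi|}\Big)|\xi|^{-d}\chi_{\{1\leq|\xi|<2\}}.
\]
It has compact support, its integral is zero by~\eqref{Canc}, and $\|\Psi(\cdot+z)-\Psi\|_{L_1(X)}\lesssim|z|^\gamma$.

Let $\hat\varphi$ be a real radial smooth function supported in $\{\frac12<|y|<2\}$ such that $\sum_{j\in\Z}\hat\varphi(2^{-j}y)^2=1$ for $y\neq0$. Put $\varphi_j(\xi)=2^{jd}\varphi(2^j\xi)$ and $\Psi_j=\varphi_j*\Psi$. Then
\begin{equation}\label{Decay}
\|\Psi_j\|_{L_1(X)}\lesssim2^{-\gamma|j|},\qquad j\in\Z.
\end{equation}
For $j\geq0$, this follows from the modulus of continuity of $\Psi$ and $\int\varphi=0$; for $j<0$, from the smoothness of $\varphi$ and $\int\Psi=0$. The series $\sum_j\varphi_j*\Psi_j$ therefore converges in $L_1(X)$, and comparing Fourier transforms shows that its sum is $\Psi$. The $n$th integral in~\eqref{AbsSum} equals
\[
\int_{\R^d}\Psi(\xi)\big(g(2^n\xi)\big)\,d\xi=\sum_{j\in\Z}\int_{\R^d}\Big(\varphi_{j-n}*\big[\Psi_j(\eta)\circ g\big]\Big)(2^n\eta)\,d\eta.
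\]
For a continuous periodic function $G$, we have $\varphi_i*G=0$ if $i<0$, and $\|\varphi_i*G\|_{L_\infty}\lesssim\|G\|_{E_i}$ if $i\geq0$, with $k=1$. Thus, by Corollary~\ref{CorSmooth} and~\eqref{Decay}, the left hand side of~\eqref{AbsSum} is bounded by a multiple of
\[
\sum_{j\in\Z}\int_{\R^d}\|\Psi_j(\eta)\circ g\|_{(1)}\,d\eta\lesssim\sum_{j\in\Z}\|\Psi_j\|_{L_1(X)}\lesssim1.\qedhere
\]
\end{proof}

\section{Auxiliary constructions and their properties}\label{s4}
A unitary-valued function $U$ on $\T^d$ defines a unitary operator on $\ell_2(\Z^d,\HH)$, which we denote by the same letter:
\[
(U\psi)(w')=\sum_{w\in\Z^d}\hat U(w'-w)\psi(w).
\]
The first lemma replaces this operator with a transport plan. The use of network flows for this purpose is due to Aaronson~\cite{Aaronson}. It will be crucial that the bound~\eqref{Capacity} contains both amplitudes.

\begin{Le}\label{LeCoupling}
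Let $U$ be unitary-valued with $\|U\|_A<\infty$, let $\|\psi\|_{\ell_2}=1$, and let $\psi'=U\psi$. There exists a probability distribution $\pi$ on $\Z^d\times\Z^d$ with the marginals $|\psi|^2$ and $|\psi'|^2$ such that
\begin{equation}\label{Capacity}
\pi(w,w')\leq2|\hat U(w'-w)|\,|\psi(w)|\,|\psi'(w')|.
\end{equation}
\end{Le}
\begin{proof}
Denote the right hand side of~\eqref{Capacity} by $c(w,w')$. Let $E,F\subset\Z^d$. Put $a=U(\chi_E\psi)$, $b=\chi_F\psi'$, and $t=\|a\|^2+\|b\|^2$. Since $\scal{a}{\psi'}=\|a\|^2$ and $\scal{b}{\psi'}=\|b\|^2$,
\[
t^2=\scal{a+b}{\psi'}^2\leq\|a+b\|^2\leq t+2|\scal{a}{b}|\leq t+\sum_{E\times F}c.
\]
Using $t-1\leq t^2-t$, we obtain
\begin{equation}\label{Cut}
\sum_{w\notin E}|\psi(w)|^2+\sum_{E\times F}c+\sum_{w'\notin F}|\psi'(w')|^2=2-t+\sum_{E\times F}c\geq1.
\end{equation}

Consider the network made of a source, two copies of $\Z^d$, and a sink. The edge from the source to $w$ has capacity $|\psi(w)|^2$, the edge from $w$ to $w'$ has capacity $c(w,w')$, and the edge from $w'$ to the sink has capacity $|\psi'(w')|^2$. By~\eqref{Cut}, every cut has capacity at least one.

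The total capacity is finite, since $\sum c\leq2\|U\|_A$. Thus, for each $\eps>0$, there is a finite subnetwork in which every cut has capacity at least $1-\eps$. By the max-flow min-cut theorem, it carries a flow of value at least $1-\eps$. Passing to a pointwise convergent subsequence and using dominated convergence, we get a flow of value one. It saturates all the edges at the source and at the sink. Its values on the middle edges form the desired distribution.
\end{proof}

Now let $\Omega$ be a finite or countable set with positive weights $q_x$, $x\in\Omega$. For a finite set $I\subset\Omega$, put $q(I)=\prod_{x\in I}q_x$. Let $\A$ be a family of finite subsets of $\Omega$, and let $\langle\A\rangle$ be the family of all sets that contain a member of $\A$. We say that a family $\mathcal{G}$ covers $\A$ if $\A\subset\langle\mathcal{G}\rangle$. For finite $\A$, define
\[
\operatorname{cost}(\A)=\min\Big\{\sum_{I\in\mathcal{G}}q(I)\;\Big|\;\mathcal{G}\text{ covers }\A\Big\}.
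\]
Let $V_1,V_2,\ldots$ be independent random subsets of $\Omega$, each of which includes the points $x$ independently with the probabilities $8q_x/(1+8q_x)$.

The next lemma is a form of the Park--Pham theorem~\cite{PP}; see~\cite{TV,PV} for inductive and weighted proofs. We need a bound that is linear in the probability, including when the probability is small.

\begin{Le}\label{LeCover}
Let $\A$ be a finite family of sets, each having fewer than $2^r$ elements. Then
\[
\operatorname{cost}(\A)\leq(2-2^{-r})\,\PP\big(V_1\cup\ldots\cup V_r\in\langle\A\rangle\big).
\]
\end{Le}
\begin{proof}
We may assume $\Omega$ is finite, and we use induction on $r$. If $r=0$, then either $\A$ is empty or $\A=\{\varnothing\}$, and the inequality is an identity.

Let $r\geq1$. For $V\subset\Omega$, consider the inclusion-minimal members of $\{S\setminus V\mid S\in\A\}$. They cover $\A$. Let $\M'(V)$ consist of those having fewer than $2^{r-1}$ elements, and let $\M''(V)$ consist of the others. Then
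\begin{equation}\label{Split}
\operatorname{cost}(\A)\leq\E\operatorname{cost}(\M'(V_r))+\E\sum_{I\in\M''(V_r)}q(I).
\end{equation}
If $V_1\cup\ldots\cup V_{r-1}$ contains a member of $\M'(V_r)$, then $V_1\cup\ldots\cup V_r\in\langle\A\rangle$. By the induction hypothesis, the first term in~\eqref{Split} is at most
\[
(2-2^{1-r})\,\PP\big(V_1\cup\ldots\cup V_r\in\langle\A\rangle\big).
\]

To estimate the second term, fix for each $Y\in\langle\A\rangle$ a set $S_Y\in\A$ with $S_Y\subset Y$. Let $I\in\M''(V)$ and $Y=V\cup I$. Then $Y\in\langle\A\rangle$ and $S_Y\setminus V\subset I$. By minimality, $I=S_Y\setminus V$, so $I\subset S_Y$. Since $V=Y\setminus I$, each $Y$ arises from at most $2^{2^r}$ pairs $(V,I)$. By our choice of the probabilities,
\[
\PP(V_r=V)\,q(I)=8^{-|I|}\,\PP(V_r=Y).
\]
Thus, the second term in~\eqref{Split} does not exceed
\[
2^{2^r}8^{-2^{r-1}}\PP(V_r\in\langle\A\rangle)\leq2^{-r}\,\PP\big(V_1\cup\ldots\cup V_r\in\langle\A\rangle\big).
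\]
Adding the two estimates completes the induction step.
\end{proof}

The last lemma is a version of Goemans' lemma (see~\cite{Radzik}).
\begin{Le}\label{LeScales}
Let $y_1,\ldots,y_L$ be vectors in a Euclidean space. There are $O(L\log(L+1))$ integers $j$ such that $2^{j-2}<|\sum_{i\in I}y_i|<2^{j+2}$ for some $I\subset\{1,\ldots,L\}$.
\end{Le}
\begin{proof}
Take $J$ such integers that are congruent modulo $5$, in increasing order, and let $z_1,\ldots,z_J$ be corresponding sums. Then $|z_{i+1}|>2|z_i|>0$, so the $2^J$ subset sums of $z_1,\ldots,z_J$ are distinct. Each of them is a linear combination of $y_1,\ldots,y_L$ with coefficients in $\{0,1,\ldots,J\}$. Therefore, $2^J\leq(J+1)^L$, which yields $J\lesssim L\log(L+1)$.
\end{proof}

\section{Verification of the main inequality}\label{s5}
Let $U_1,\ldots,U_n$ be as in Theorem~\ref{ThProd}, and let $U=U_n\cdots U_1$. We use the constructions of the previous section with
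\[
\Omega=\big\{(i,y)\;\big|\;1\leq i\leq n,\ \hat U_i(y)\neq0\big\},\qquad q_{(i,y)}=2|\hat U_i(y)|,\qquad r=\lfloor\log_2n\rfloor+1.
\]
Put $W=V_1\cup\ldots\cup V_r$. This random set is small:
\begin{equation}\label{SizeW}
\E|W|\leq8r\sum_{x\in\Omega}q_x\leq48rn.
\end{equation}
It generates the random sumset
\[
\Sigma=\big\{y_1+\ldots+y_n\;\big|\;(i,y_i)\in W\text{ for all }i\big\}\subset\Z^d.
\]

\begin{Th}\label{ThDom}
Let $B,F\subset\Z^d$, and let $\psi_0\in\ell_2(\Z^d,\HH)$ be a unit vector supported in $B$. Then the {\bf main inequality} holds\textup:
\begin{equation}\label{MainIneq}
\|\chi_F\,U\psi_0\|_{\ell_2}\leq2\,\PP\big(\Sigma\cap(F-B)\neq\varnothing\big).
\end{equation}
\end{Th}
The triangle inequality would bound the left hand side by a sum over all the paths from $B$ to $F$, which may be exponentially large. In~\eqref{MainIneq}, we pay only for the probability that at least one path is present in $W$.

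\begin{proof}
Let $\psi_i=U_i\psi_{i-1}$ and $\alpha_i(w)=|\psi_i(w)|$. Denote the left hand side of~\eqref{MainIneq} by $\delta$, so that $\delta=\|\chi_F\alpha_n\|_{\ell_2}$. Let $\pi_i$ be the distribution that Lemma~\ref{LeCoupling} assigns to $U_i$ and $\psi_{i-1}$. The marginals agree, so there is a Markov chain $Z_0,\ldots,Z_n$ such that $(Z_{i-1},Z_i)$ has the distribution $\pi_i$. In particular, $Z_0\in B$ almost surely and $\PP(Z_n\in F)=\delta^2$. Consider the set of its jumps,
\[
\mathcal{J}=\big\{(i,Z_i-Z_{i-1})\;\big|\;1\leq i\leq n\big\}.
\]
By~\eqref{Capacity}, $\mathcal{J}\subset\Omega$ almost surely. We claim that
\begin{equation}\label{Spread}
\PP\big(Z_n\in F,\ I\subset\mathcal{J}\big)\leq\delta\,q(I)\qquad\text{for every finite }I\subset\Omega.
\end{equation}

To prove this, introduce the non-negative matrices
\[
\Pi_i(w',w)=\frac{\pi_i(w,w')}{\alpha_{i-1}(w)\alpha_i(w')},
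\]
where $0/0=0$. We have $\Pi_i\alpha_{i-1}=\alpha_i$ and $\Pi_i^*\alpha_i=\alpha_{i-1}$. By Schur's test, $\Pi_i$ is a contraction on $\ell_2(\Z^d)$. The law of the chain may be written as
\begin{equation}\label{PathLaw}
\PP(Z_0=w_0,\ldots,Z_n=w_n)=\alpha_n(w_n)\,\Pi_n(w_n,w_{n-1})\cdots\Pi_1(w_1,w_0)\,\alpha_0(w_0).
\end{equation}
If $I$ has two elements with the same index $i$, the probability in~\eqref{Spread} is zero. Otherwise, define the matrices $\tilde\Pi_i$ as follows. If the index $i$ does not occur in $I$, let $\tilde\Pi_i=\Pi_i$. If $(i,y)\in I$, keep the entries of $\Pi_i$ with $w'-w=y$ and replace the others with zeros. In the latter case $\tilde\Pi_i$ is a weighted shift, and by~\eqref{Capacity} its norm is at most $q_{(i,y)}$. Summing~\eqref{PathLaw} over the relevant paths, we get
\[
\PP\big(Z_n\in F,\ I\subset\mathcal{J}\big)=\scal{\tilde\Pi_n\cdots\tilde\Pi_1\alpha_0}{\chi_F\alpha_n}\leq\delta\,q(I),
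\]
which is~\eqref{Spread}.

Let $\A$ be the family of all sets $\{(1,y_1),\ldots,(n,y_n)\}\subset\Omega$ with $y_1+\ldots+y_n\in F-B$. If $Z_n\in F$, then $\mathcal{J}\in\A$ almost surely. Moreover, $W\in\langle\A\rangle$ exactly when $\Sigma$ meets $F-B$. Take a finite subfamily $\A_0\subset\A$ and sum~\eqref{Spread} over its cheapest cover. Since $n<2^r$, Lemma~\ref{LeCover} gives
\[
\PP\big(Z_n\in F,\ \mathcal{J}\in\A_0\big)\leq\delta\operatorname{cost}(\A_0)\leq2\delta\,\PP\big(\Sigma\cap(F-B)\neq\varnothing\big).
\]
As $\A_0$ exhausts $\A$, the left hand side tends to $\delta^2$, and~\eqref{MainIneq} follows.
\end{proof}

\begin{Cor}\label{CorBlock}
Let $|h|=|h'|=1$ and $G=\scal{Uh}{h'}$. For any finite non-empty sets $E,B\subset\Z^d$,
\[
\|G\|_E\leq2\Big(\frac{|E+B|}{|B|}\Big)^{\frac12}\PP\big(\Sigma\cap(E+B-B)\neq\varnothing\big).
\]
\end{Cor}
\begin{proof}
Let $F=E+B$. The Fourier coefficients of the de la Vall\'ee Poussin sum
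\[
\tilde G(\xi)=\frac1{|B|}\sum_{w\in B}\sum_{w'\in F}\hat G(w'-w)e^{i\scal{w'-w}{\xi}}
\]
coincide with those of $G$ on $E$. Fix $\xi$ and put
\[
\psi_0(w)=|B|^{-\frac12}\chi_B(w)e^{-i\scal{w}{\xi}}h,\qquad\phi(w')=\chi_F(w')e^{-i\scal{w'}{\xi}}h'.
\]
Then $\tilde G(\xi)=|B|^{-\frac12}\scal{U\psi_0}{\phi}$ and $\|\phi\|_{\ell_2}=|F|^{\frac12}$. Now apply the Cauchy--Schwarz inequality and~\eqref{MainIneq}. The resulting bound does not depend on $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThProd}]
Let $G$ be as in Corollary~\ref{CorBlock} and fix $N\in\Z^d$. We apply the corollary to the sets $N+E_j$ and
\[
B_j=\big\{y\in\Z^d\;\big|\;|y^i|\leq2^{j_i-3},\ i=1,\ldots,k\big\}.
\]
Note that $|E_j+B_j|\lesssim|B_j|$ and $E_j+B_j-B_j\subset\tilde E_j$, where $\tilde E_j$ is defined by~\eqref{Blocks} with $2^{j_i\pm2}$ in place of $2^{j_i\pm1}$. The random set $\Sigma$ is the same for all $j$. Therefore,
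\[
\sum_j\|G\|_{N+E_j}\lesssim\E\,\Big|\big\{j\;\big|\;(\Sigma-N)\cap\tilde E_j\neq\varnothing\big\}\Big|.
\]
Each element of $\Sigma-N$ is a subset sum of $L=|W|+1$ vectors, namely, of $-N$ and the vectors listed in $W$. We apply Lemma~\ref{LeScales} to each of the $k$ groups of coordinates and see that the cardinality under the expectation is $O\big((L\log(L+1))^k\big)$.

Finally, $|W|$ is a sum of independent Bernoulli variables. By~\eqref{SizeW}, $\E e^{|W|}\leq e^{96rn}$, so $\PP(|W|\geq t)\leq e^{96rn-t}$. Consequently,
\[
\E\big(L\log(L+1)\big)^k\lesssim\big(rn\log(rn)\big)^k\lesssim(n\log^2n)^k.\qedhere
\]
\end{proof}

\section{Counterexamples}\label{s6}
Let $S_N$ be the spherical Fourier sum on $\T^d$, taken over $|y|\leq N$. For $d=1$, this is the usual partial sum. Its kernel, rescaled by the factor $N$, converges locally uniformly to
\[
K(\xi)=(2\pi)^{-d}\int_{|y|\leq1}e^{i\scal{y}{\xi}}\,dy.
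\]
For real functions $u\in C(\T^d)$ and $w\in C_0^\infty(\R^d\setminus\{0\})$, define compactly supported signed measures on $\R$ by
\[
\lambda_{N,u}(\Phi)=S_N[\Phi\circ u](0),\qquad\lambda_w(\Phi)=\Phi(0)+\int_{\R^d}\big(\Phi(w(\xi))-\Phi(0)\big)K(\xi)\,d\xi.
\]
Put $\|w\|_A=(2\pi)^{-d}\|\hat w\|_{L_1}$. For large $N$, we regard $w(N\cdot)$ as a function on $\T^d$. Its Wiener norm is a Riemann sum that tends to $\|w\|_A$. The symbol $\lambda^{*k}$ denotes a convolution power.

\begin{Le}\label{LeGlue}
Assume either that $d=1$, $k\geq1$, and $\Phi\in C(\R)$, or that $k=1$ and $\Phi\in C^\infty(\R)$. Let $w_\nu\in C_0^\infty(\R^d\setminus\{0\})$ be real functions such that $\sum_\nu\|w_\nu\|_A<\infty$ and the sequence $\lambda_{w_\nu}^{*k}(\Phi)$ is unbounded. Then there is a real $u\in A(\T^d)$ such that $\lambda_{N,u}^{*k}(\Phi)$ is unbounded in $N$.
\end{Le}
\begin{proof}
We take $u=\sum_\nu w_\nu(N_\nu\cdot)$ and denote the partial sums of this series by $u_\nu$. If the numbers $N_\nu$ grow fast enough, the summands have disjoint supports and the series converges in $A$.

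Fix $u_{\nu-1}$ and let $N_\nu\to\infty$. The function $\Phi\circ u_{\nu-1}-\Phi(0)$ vanishes near the origin. Its Fourier sums at the origin tend to zero, by the localization principle in the first case and by smoothness in the second. Hence $\lambda_{N_\nu,u_\nu}(\Phi)\to\lambda_{w_\nu}(\Phi)$. In the first case, this holds for all continuous $\Phi$. Then the measures, whose supports lie in a fixed interval, have bounded total variations and converge weakly, so their convolution powers converge weakly as well. In both cases, we may choose $N_\nu$ so that
\[
\big|\lambda_{N_\nu,u_\nu}^{*k}(\Phi)-\lambda_{w_\nu}^{*k}(\Phi)\big|\leq1.
\]
The subsequent summands are uniformly bounded, and we may place them in an arbitrarily small ball around the origin. The kernel of $S_{N_\nu}$ is bounded, so this ball may be chosen in such a way that replacing $u_\nu$ with $u$ changes $\lambda_{N_\nu,u_\nu}^{*k}(\Phi)$ by at most one.
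\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThWL} for $s\leq d$]
It suffices to consider $m=1$. Let $\Phi(v)=v^d\log|v|$. Its derivative of order $d-1$ is a linear combination of $v\log|v|$ and $v$, so $\Phi\in\HZ^d_{\mathrm{loc}}(\R)$. We look for $g$ in the form $g(\xi)=u(\xi_1)+\ldots+u(\xi_d)$ with $u\in A(\T)$. Then
\[
S_{[-N,N]^d}[\Phi\circ g](0)=\lambda_{N,u}^{*d}(\Phi).
\]
Thus, we may use Lemma~\ref{LeGlue} on the circle, with $k=d$ and $K(x)=\frac{\sin x}{\pi x}$. Let
\begin{equation}\label{Wave}
w(x)=\delta\sin x\sum_{j=1}^J\theta(2^{-j}x),\qquad\|w\|_A\lesssim\delta J.
\end{equation}
The measure $\lambda_w$ is supported in $[-\delta,\delta]$, has total mass one, and has total variation $O(J)$. Therefore, its moments satisfy $m_0=1$ and $m_i=O(\delta^iJ)$. Moreover,
\[
m_1\geq\delta\int_2^{2^J}\frac{\sin^2x}{\pi x}\,dx\gtrsim\delta J,\qquad J\geq 2.
\]
By the multinomial formula, the $d$th moment of $\lambda_w^{*d}$ equals $d!\,m_1^d+O(\delta^dJ^{d-1})$. On the support of $\lambda_w^{*d}$, we have $\Phi(v)=v^d\log\delta+O(\delta^d)$, and the error term contributes $O(\delta^dJ^d)$. Thus,
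\[
|\lambda_w^{*d}(\Phi)|\gtrsim(\delta J)^d\log\frac1\delta
\]
for large $J$ and small $\delta$. The functions $w_\nu$ that correspond to $J=2^{2^\nu}$ and $\delta=\nu^{-2}J^{-1}$ satisfy the assumptions of Lemma~\ref{LeGlue}.
\end{proof}

\begin{Rem}\label{RemLower}
Take $\delta=1$ in~\eqref{Wave}. Then $\operatorname{Im}\lambda_w(e^{iv})=\int\sin(w(x))\frac{\sin x}{\pi x}\,dx\gtrsim J$. This proves the lower bound in~\eqref{Growth}, as well as the lower bound $T^d$ for rectangular sums on $\T^d$.
\end{Rem}

For spherical sums, we make $e^{iw}$ follow the oscillations of the kernel. The Chinese remainder theorem allows us to do this at a small cost in the Wiener norm.

\begin{Le}\label{LeSph}
Let $d\geq2$. For every large integer $\rho$, there is a real $w\in C_0^\infty(\R^d\setminus\{0\})$ such that
\[
\|w\|_A\lesssim(\log\rho)^{2d+1}\qquad\text{and}\qquad|\lambda_w(e^{iv})|\gtrsim\rho^{\frac14}.
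\]
\end{Le}
\begin{proof}
By the asymptotics of Bessel functions, there are constants $c_d>0$ and $\vartheta_d$ such that
\begin{equation}\label{Bessel}
K(\xi)=c_d|\xi|^{-\frac{d+1}2}\big(\cos(|\xi|-\vartheta_d)+O(|\xi|^{-1})\big).
\end{equation}
Let $Q=\Z^d\cap\big(\rho e_1+[-\rho^{7/8},\rho^{7/8}]^d\big)$. On $Q$, the function $|x|-\vartheta_d$ differs by $O(\rho^{-1/8})$ from its Taylor polynomial of degree $8$ at $\rho e_1$.

Let $q$ be the product of all primes up to $C\log\rho$. By Chebyshev's estimate, $q\geq\rho^8$ for a suitable absolute constant $C$. Round the Taylor coefficients to multiples of $2\pi/q$; this produces an error $O(\rho^{-1})$ on $Q$. We obtain a polynomial $P$ with integer coefficients such that
\[
|x|-\vartheta_d=\frac{2\pi P(x)}{q}+O(\rho^{-\frac18}),\qquad x\in Q.
\]
There are integers $b_l$ such that $\frac1q=\sum_l\frac{b_l}l$, where $l$ runs over the prime divisors of $q$. Let $\{\cdot\}$ denote the fractional part and put
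\[
a(x)=2\pi\sum_l\Big\{\frac{b_lP(x)}l\Big\},\qquad x\in\Z^d.
\]
Then
\begin{equation}\label{Phase}
a(x)\equiv|x|-\vartheta_d+O(\rho^{-\frac18})\pmod{2\pi},\qquad x\in Q.
\end{equation}
The $l$th summand is bounded and $l$-periodic in each variable, so it is a linear combination of $l^d$ characters with bounded coefficients. Thus, $a$ is a combination of characters of $\Z^d$ whose coefficients have $\ell_1$-norm $O((\log\rho)^{d+1})$.

Fix a small $\eps>0$ and a real smooth function $\beta$ that is supported in the ball $\{|\xi|\leq\eps\}$ and equals one for $|\xi|\leq(1-\eps)\eps$. Define
\[
w_t(\xi)=\sum_{x\in Q}(a(x)+t)\,\beta(\xi-x),\qquad t\in\{0,\pi\}.
\]
The function $\hat w_t$ is the product of the Schwartz function $\hat\beta$ and a combination of translates of the Dirichlet kernel of $Q$. This kernel has norm $O((\log\rho)^d)$ in $L_1(\T^d)$. Hence $\|w_t\|_A\lesssim(\log\rho)^{2d+1}$, with a constant that depends on $\beta$.

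Where $\beta(\xi-x)=1$, we have $e^{iw_0(\xi)}-e^{iw_\pi(\xi)}=2e^{ia(x)}$. Let $\omega_\eps$ be the volume of the ball of radius $\eps$. By~\eqref{Bessel} and~\eqref{Phase}, for large $\rho$,
\[
\operatorname{Re}\big(\lambda_{w_0}(e^{iv})-\lambda_{w_\pi}(e^{iv})\big)=2c_d\,\omega_\eps\,\rho^{-\frac{d+1}2}\sum_{x\in Q}\big(\cos^2a(x)+O(\eps)\big).
\]
By~\eqref{Phase}, $a(x+e_1)-a(x)\equiv1+o(1)\pmod{2\pi}$ when both points lie in $Q$. Since $\cos^2z+\cos^2(z+1)\geq1-\cos1$, we get $\sum_{x\in Q}\cos^2a(x)\gtrsim|Q|$. For sufficiently small $\eps$, the expression above is therefore at least a positive multiple of
\[
\rho^{\frac{7d}8-\frac{d+1}2}=\rho^{\frac{3d-4}8}\geq\rho^{\frac14}.
\]
So, one of the functions $w_0$ and $w_\pi$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThSph}]
Take the function from Lemma~\ref{LeSph} with $\rho=16^\nu$, divide it by $T_\nu=\nu^{2d+3}$, and call the result $w_\nu$. Then
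\[
\sum_\nu\|w_\nu\|_A<\infty\qquad\text{and}\qquad|\lambda_{w_\nu}(e^{iT_\nu v})|\gtrsim2^\nu.
\]
Every continuous seminorm of $e^{iT_\nu v}$ in the Fr\'echet space $C^\infty(\R)$ grows at most polynomially in $\nu$. Thus, the functionals $\lambda_{w_\nu}$ are not equicontinuous. By the Banach--Steinhaus theorem, they are unbounded on some $\Phi\in C^\infty(\R)$. It remains to apply Lemma~\ref{LeGlue} with $k=1$.
\end{proof}

\section{Conjecture and open question}\label{s7}
Our upper and lower bounds differ by logarithmic factors. One logarithm in Theorem~\ref{ThProd} comes from the number of rounds in Lemma~\ref{LeCover}, and the other comes from Lemma~\ref{LeScales}. Neither is visible in the example of Remark~\ref{RemLower}.
\begin{Conj}
For every real function $g\in A(\T^d)$,
\[
\sup_R\|S_R[e^{ig}]\|_{L_\infty}\lesssim(1+\|g\|_A)^d.
\]
\end{Conj}

Theorem~\ref{ThPhi} asks for slightly more smoothness than the local Lipschitz condition of~\cite{StMart,StFrac}, and we make no claim about merely Lipschitz $\Phi$. In particular, our method does not settle the following old problem, in which $p=1$; see~\cite{Klemes}.
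\begin{Que}
Is it true that all $f\in L_1(\T)$ satisfy
\[
\sum_{n\geq1}\frac{|\hat f(n)|}n\lesssim\|f\|_{L_1}+\sum_{n\geq1}\frac{|\hat f(-n)|}n\,?
\]
\end{Que}

\end{document}
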